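\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Hausdorff stability of round spheres]{A short proof that round spheres are Hausdorff stable for the entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, valid in every dimension, of S.~Wang's theorem that a
closed connected hypersurface of almost minimal entropy is Hausdorff close to a
round sphere. The two-sided clearing out lemma of the original proof is replaced
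by a point selection.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\geq1$, and a closed hypersurface $\Sigma^n\subset\R^{n+1}$ is
smooth, embedded, compact, connected and without boundary. Its entropy, defined
by Colding--Minicozzi \cite{CM}, is
\begin{gather}\label{entropy}
\lambda(\Sigma)=\sup_{y\in\R^{n+1},\,\tau>0}F_{y,\tau}(\Sigma),\qquad
F_{y,\tau}(\Sigma)=\int_\Sigma(4\pi\tau)^{-\frac n2}e^{-\frac{|x-y|^2}{4\tau}}.
\end{gather}
This quantity does not see the position or the scale of $\Sigma$, and Huisken's
formula \cite{H} shows that mean curvature flow cannot increase it.

Colding--Ilmanen--Minicozzi--White \cite{CIMW} conjectured that
$\lambda(\Sigma)\geq\lambda(\mathbb S^n)$. The inequality and its equality case
are due to Bernstein--L.~Wang \cite{BW1} for $2\leq n\leq6$ and to Zhu \cite{Z}
in general. The corresponding stability statement was obtained by
Bernstein--L.~Wang \cite{BW2} for $n=2$, in a quantitative form, and by S.~Wang
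\cite{Wa} in higher dimensions. The purpose of this note is to give a simpler
proof of it.

\begin{thm}\label{main}
Given $n\geq1$ and $\epsilon>0$, there is $\delta>0$ such that every closed
hypersurface $\Sigma\subset\R^{n+1}$ with
$\lambda(\Sigma)<\lambda(\mathbb S^n)+\delta$ satisfies
\begin{gather*}
\inf_{\rho>0,\ y\in\R^{n+1}}\dist_H\big(\tfrac1\rho\Sigma-y,\ \mathbb S^n\big)<\epsilon .
\end{gather*}
\end{thm}

A compactness argument shows that the flow of such a $\Sigma$ is almost round at
positive times. The difficulty is that $\Sigma$ might carry long thin spikes
which the flow removes almost at once. In \cite{BW2,Wa} spikes are excluded by
proving that the time slices of the flow are $\frac12$-H\"older continuous in the
Hausdorff distance. Wang derives this estimate from a two-sided clearing out
lemma, which in turn rests on a compactness theorem for matching motions and a
dichotomy for ancient flows of low entropy. Bernstein--S.~Wang \cite{BSW} later
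sharpened the clearing out lemma in $\R^4$.

Our argument uses none of these steps. We call a space-time point a \emph{peak}
if the flow disappears there, in a local and scale-invariant sense, and we
normalize $\Sigma$ by an almost earliest peak. If there were a spike, then
maximizing $\sqrt t-\theta|x-p|$ over its space-time track and rescaling at the
maximum would produce a shrinking sphere in the limit. This forces a much
earlier peak, which is impossible. No perturbation of $\Sigma$ is needed, and
all dimensions are treated together.

Apart from the foundations of Brakke flow, we quote only the characterization of
the sphere among compact self-shrinkers (Theorem \ref{compact}). It is also an
input to \cite{Wa}, where its stronger form with an entropy gap is used. Passing
to a limit of flows follows \cite{BW2,Wa}. Lemma \ref{shrinker} is a version of
the dimension reduction in \cite{BW1} and \cite[Section 4]{Wa}, which goes back
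to White \cite{W1}; we include its proof. The selection of a point is of the
kind familiar from Ekeland \cite{E} and Hamilton \cite{Ha}. What is new is its
use against an almost earliest peak, in Claim \ref{spike}. As in \cite{Wa}, the
constant $\delta$ is not effective.

\section{Notation}

\subsection{}
We write $B_r(x)$ and $\bar B_r(x)$ for open and closed balls in $\R^{n+1}$. For
nonempty compact sets $X,Y$, the Hausdorff distance $\dist_H(X,Y)$ is the larger
of $\sup_{x\in X}\dist(x,Y)$ and $\sup_{y\in Y}\dist(y,X)$. Integral varifolds
are identified with their mass measures, and \eqref{entropy} is applied to them
with $n$ replaced by their dimension. Thus $\lambda(\R^k\times W)=\lambda(W)$.
The numbers
$\Lambda_m=\lambda(\mathbb S^m)=F_{0,1}(\sqrt{2m}\,\mathbb S^m)$ satisfy
\begin{gather}\label{stone}
2>\Lambda_1>\tfrac32>\Lambda_2>\Lambda_3>\cdots
\end{gather}
by \cite{St} and \cite[Lemma 7.10]{CM}.

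\subsection{}
A \emph{self-shrinker} is a nonzero integral varifold whose generalized mean
curvature satisfies $\mathbf H+\frac12x^\perp=0$. It need not be smooth.

\begin{thm}[Bernstein--L.~Wang, Zhu]\label{compact}
Let $W$ be a compactly supported $m$-dimensional self-shrinker in $\R^{m+1}$
with $\lambda(W)\leq\Lambda_m$. If $m=1$, assume that $W$ has no triple
junction. Then $W$ is $\sqrt{2m}\,\mathbb S^m$ with multiplicity one.
\end{thm}

For $m\geq2$ we have $\lambda(W)<\frac32$, so $W$ is a compact boundary measure
by \cite[Proposition 4.3]{BW1}, and the statement is \cite[Corollary 2.7]{Z}
(\cite[Corollary 6.4]{BW1} for $m\leq6$). The case $m=1$ is classical. There $W$
is a geodesic network for a conformal metric \cite{AA}, and its density is less
than $2$, so any vertex would be a triple junction. Hence $W$ consists of
disjoint embedded closed curves of multiplicity one, and the only such
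self-shrinking curve is the circle \cite{AL}.

\section{Weak mean curvature flows}

This section only recalls standard material.

\subsection{}
Let $\K=\{\mu_t\}_{t\in I}$ be an $n$-dimensional integral Brakke flow in
$\R^{n+1}$ \cite{B,I1}, where $I=(0,\infty)$ or $I=\R$, and suppose that
$\lambda(\K)=\sup_t\lambda(\mu_t)$ is finite. Its \emph{support} $\spt\K$ is the
closure of $\bigcup_t\spt\mu_t\times\{t\}$ in $\R^{n+1}\times I$. We write
$\K-(x,t)$ for the translated flow, and $D_\rho\K$ for the flow dilated by
$(x,t)\mapsto(\rho x,\rho^2t)$.

By the monotonicity formula \cite{H,I2,W1}, the function
$\tau\mapsto F_{x,\tau}(\mu_{t-\tau})$ is nondecreasing. If it is constant, then
$\K$ is self-similar about $(x,t)$ at all times before $t$. Its limit as
$\tau\downarrow0$ is the Gaussian density $\Theta_\K(x,t)$, which is at least $1$
on $\spt\K$ and is $0$ elsewhere.

From now on a \emph{flow} is such a Brakke flow which is also
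\begin{itemize}
\item \emph{unit-regular}: each point of density $1$ has a full space-time
neighborhood in which $\K$ is a smooth mean curvature flow;
\item \emph{cyclic}: for almost every $t$, the mod $2$ flat chain associated to
$\mu_t$ has no boundary.
\end{itemize}
The second condition serves only to exclude triple junctions.

\subsection{}
Any sequence of flows $\K_i$ with bounded entropy has a subsequence that
converges to a flow $\K$, and $\lambda(\K)\leq\liminf\lambda(\K_i)$. See
\cite[Section 7]{I1} for compactness, and \cite{W2,SW} and \cite{W3} for the
preservation of the two conditions above. The supports converge as well:
\begin{equation}\label{supp}
\parbox{0.85\textwidth}{every point of $\spt\K$ is a limit of points
$X_i\in\spt\K_i$, and every accumulation point in $\R^{n+1}\times I$ of points
$X_i\in\spt\K_i$ lies in $\spt\K$.}
\end{equation}
The first assertion follows from the convergence of measures, and the second
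from the upper semicontinuity of the density.

A \emph{tangent flow} at $X\in\spt\K$ is a limit $\T=\{\nu_t\}_{t\in\R}$ of
$D_{\rho_j}(\K-X)$ with $\rho_j\to\infty$. It satisfies $\nu_t=\sqrt{-t}\,V$ for
$t<0$, where $V$ is a self-shrinker with $F_{0,1}(V)=\Theta_\K(X)$; see
\cite{I2,W1}.

\subsection{}\label{exist}
For every closed hypersurface $\Sigma$, elliptic regularization gives a flow $\K$
on $(0,\infty)$ which agrees for a short time with the classical mean curvature
flow of $\Sigma$; see \cite{I1,W2,W3} and \cite[Appendix B]{HW}. We call $\K$ a
flow of $\Sigma$. Monotonicity gives $\lambda(\K)\leq\lambda(\Sigma)$. Comparison
with shrinking spheres \cite[Chapter 3]{B} shows that $\spt\K$ is bounded in
space-time and that
\begin{gather}\label{barrier}
\dist(x,\Sigma)\leq\sqrt{2nt}\qquad\text{for all }(x,t)\in\spt\K .
\end{gather}

\section{Peaks of flows with low entropy}

\begin{defn}
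Let $\K$ be a flow on $(0,\infty)$. A point $(x_0,t_0)\in\spt\K$ is a
\emph{peak} if $\spt\K$ does not meet $B_{\sqrt{t_0}}(x_0)\times(t_0,2t_0)$.
\end{defn}

Spatial translations and the dilations $D_\rho$ take peaks to peaks. The model
is the point $(0,1)$ on the track of the shrinking sphere,
\begin{gather*}
\mathcal S=\{(x,t):\ 0<t\leq1,\ |x|^2=2n(1-t)\}.
\end{gather*}

\begin{lem}\label{shrinker}
Let $\T=\{\nu_t\}_{t\in\R}$ be a flow with $\lambda(\T)\leq\Lambda_n$ and
$\spt\T\subset\{t\leq0\}$, such that $\nu_t=\sqrt{-t}\,V$ for $t<0$, where $V$ is
a self-shrinker. Then $V=\sqrt{2n}\,\mathbb S^n$.
\end{lem}

\begin{proof}
Suppose that $V=\R^k\times W$ for some $k\geq0$, and that $\spt W$ is unbounded.
Take $z_j\in\{0\}\times\spt W$ with $|z_j|\to\infty$ and $z_j/|z_j|\to y$. The
points $(z_j/|z_j|,-|z_j|^{-2})$ lie in $\spt\T$, hence so does $(y,0)$. Let
$\T'=\lim D_{\rho_j}(\T-(y,0))$ be a tangent flow there. By \eqref{supp} it again
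satisfies the hypotheses of the lemma, and for $t<0$ it is invariant under
translations in $\R^k$. Moreover, for $s\in\R$ and $a_j=1+s/\rho_j$, the
self-similarity of $\T$ says that the part of $D_{\rho_j}(\T-(y,0))$ in $\{t<0\}$
is invariant under the parabolic dilation
\begin{gather*}
(x,t)\mapsto(a_jx+sy,\ a_j^2t).
\end{gather*}
Letting $j\to\infty$, we see that for $t<0$ the flow $\T'$ is also invariant in
the direction $y\perp\R^k$. So its self-shrinker splits off $\R^{k+1}$.

If $\spt V$ is not compact, we start with $k=0$ and repeat this step as long as
possible. We arrive at a flow as in the lemma whose self-shrinker is
$\R^k\times W$, where $1\leq k\leq n$ and $W$ is a compactly supported
self-shrinker of dimension $n-k$.

If $k=n$, then $\R^k\times W$ is a hyperplane through the origin, and it has
multiplicity one because $\Lambda_n<2$. The density at $(0,0)$ is then $1$, so by
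unit-regularity the support enters $\{t>0\}$, a contradiction. If $k<n$, then
$\lambda(W)\leq\Lambda_n<\Lambda_{n-k}$ by \eqref{stone}. This contradicts
Theorem \ref{compact}, since a one-dimensional $W$ has no triple junction when
$\R^k\times W$ is cyclic.

Hence $\spt V$ is compact, and Theorem \ref{compact} applies to $V$ itself.
\end{proof}

\begin{prop}\label{rigid}
If a flow $\K=\{\mu_t\}_{t>0}$ with $\lambda(\K)\leq\Lambda_n$ has a peak at
$(0,1)$, then $\spt\K=\mathcal S$.
\end{prop}

\begin{proof}
By \eqref{supp}, a tangent flow at a peak is supported in $\{t\leq0\}$, so its
self-shrinker is the round sphere by Lemma \ref{shrinker}. Therefore
\begin{gather*}
\Lambda_n=\Theta_\K(0,1)\leq F_{0,\tau}(\mu_{1-\tau})\leq\lambda(\K)\leq\Lambda_n
\qquad(0<\tau<1).
\end{gather*}
It follows that $\K$ is self-similar about $(0,1)$ for $t<1$, and so $\mu_t$ is
the sphere $\sqrt{2n(1-t)}\,\mathbb S^n$ at these times. If $t\geq1$ and
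$(x,t)\neq(0,1)$, then $\Theta_\K(x,t)\leq F_{x,t-s}(\mu_s)\to0$ as $s\uparrow1$,
so $(x,t)\notin\spt\K$.
\end{proof}

Conversely, the peak of the sphere is inherited by nearby flows.

\begin{lem}\label{persist}
Let $\K_i\to\K$ be flows on $(0,\infty)$ with bounded entropy, and suppose that
$\spt\K=\mathcal S$. Then for large $i$ the flow $\K_i$ has a peak $(y_i,s_i)$,
and $(y_i,s_i)\to(0,1)$.
\end{lem}

\begin{proof}
Let $C=\bar B_2(0)\times[\frac12,3]$. By \eqref{supp}, the compact sets
$C\cap\spt\K_i$ contain points converging to $(0,1)$. Let $(y_i,s_i)$ maximize $t$
on $C\cap\spt\K_i$. Any accumulation point of $(y_i,s_i)$ lies in
$\mathcal S\cap\{t\geq1\}$, so $(y_i,s_i)\to(0,1)$. For large $i$ the set
$B_{\sqrt{s_i}}(y_i)\times(s_i,2s_i)$ is thus contained in $C$, and it misses
$\spt\K_i$ by the choice of $s_i$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that the theorem fails for some $\epsilon>0$, and let $\Sigma_i$ be a
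counterexample for $\delta=1/i$. Let $\K_i$ be a flow of $\Sigma_i$, as in
\S\ref{exist}.

The support of $\K_i$ is bounded, so $t$ attains a maximum on it, and any maximum
point is a peak. On the other hand, there is no peak during the initial interval
on which $\K_i$ is classical. The times of the peaks of $\K_i$ therefore have a
positive infimum. Choose a peak whose time is less than twice this infimum. After
translating and dilating $\Sigma_i$ together with $\K_i$, we may assume that
\begin{gather}\label{first}
\text{$(0,1)$ is a peak of $\K_i$, and $\K_i$ has no peak with $t\leq\tfrac12$.}
\end{gather}

Pass to a subsequence so that $\K_i\to\K$. Then $\lambda(\K)\leq\Lambda_n$, and
$(0,1)$ is a peak of $\K$ by \eqref{supp}. Proposition \ref{rigid} gives
$\spt\K=\mathcal S$. Put $S=\sqrt{2n}\,\mathbb S^n$. The next two claims show that
$\dist_H(\Sigma_i,S)\to0$.

\begin{claim}\label{cover}
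$\sup_{q\in S}\dist(q,\Sigma_i)\to0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cover}]
Fix $q\in S$ and $t\in(0,1)$. The point $(\sqrt{1-t}\,q,t)\in\mathcal S$ is a
limit of points of $\spt\K_i$, so \eqref{barrier} gives
\begin{gather*}
\limsup_{i\to\infty}\dist(q,\Sigma_i)\leq\sqrt{2n}\,\big(1-\sqrt{1-t}\big)+\sqrt{2nt}.
\end{gather*}
Letting $t\to0$ shows that $\dist(\cdot,\Sigma_i)\to0$ pointwise on $S$. These
functions are $1$-Lipschitz, so the convergence is uniform.
\end{proof}

\begin{claim}\label{spike}
$\sup_{p\in\Sigma_i}\dist(p,S)\to0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{spike}]
Otherwise there is $r>0$ such that, along a subsequence, the supremum exceeds
$2r$. By Claim \ref{cover} and the connectedness of $\Sigma_i$, for large $i$
there is $p_i\in\Sigma_i$ with $\dist(p_i,S)=2r$. We may assume that $p_i\to p$.
Fix $\sigma>0$ so small that $Q=\bar B_r(p)\times(0,\sigma]$ is disjoint from
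$\mathcal S$, and set
\begin{gather*}
A_i=Q\cap\spt\K_i,\qquad \tau_i=\sup\{t:(x,t)\in A_i\},\qquad\theta_i=\tau_i^{1/4}.
\end{gather*}
For large $i$, the trajectory $\gamma_i$ of $p_i$ under the classical flow
satisfies $(\gamma_i(t),t)\in A_i$ and $|\gamma_i(t)-p_i|\leq C_it$ for all small
$t>0$. In particular $\tau_i>0$. Since $Q\cap\mathcal S=\emptyset$, \eqref{supp}
gives $\tau_i\to0$.

Consider the function
\begin{gather*}
f_i(x,t)=\sqrt t-\theta_i|x-p_i|\qquad\text{on }A_i .
\end{gather*}
It is positive at $(\gamma_i(t),t)$ for small $t>0$, and
$A_i\cap\{f_i\geq c\}$ is compact for every $c>0$. So $f_i$ attains a positive
maximum at some $(x_i,t_i)\in A_i$. Positivity gives
\begin{gather*}
0<t_i\leq\tau_i\to0,\qquad|x_i-p_i|<\sqrt{\tau_i}/\theta_i=\theta_i\to0,
\end{gather*}
while maximality and the triangle inequality give
\begin{gather}\label{cone}
\sqrt t\leq\sqrt{t_i}+\theta_i|x-x_i|\qquad\text{for all }(x,t)\in A_i .
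\end{gather}

Now let $\K_i'=D_{1/\sqrt{t_i}}(\K_i-(x_i,0))$. This is a flow on $(0,\infty)$
whose support contains $(0,1)$. As $x_i\to p$, for large $i$ the inequality
\eqref{cone} implies that
\begin{gather*}
\sqrt t\leq1+\theta_i|x|\qquad\text{on }
\spt\K_i'\cap\big(B_{r/(2\sqrt{t_i})}(0)\times(0,\sigma/t_i]\big).
\end{gather*}
These regions exhaust $\R^{n+1}\times(0,\infty)$, and $\theta_i\to0$. Pass to a
subsequence with $\K_i'\to\K'$. Then $\lambda(\K')\leq\Lambda_n$, and by
\eqref{supp}
\begin{gather*}
(0,1)\in\spt\K'\subset\{t\leq1\}.
\end{gather*}
Thus $(0,1)$ is a peak of $\K'$, and $\spt\K'=\mathcal S$ by Proposition
\ref{rigid}. By Lemma \ref{persist}, $\K_i'$ has a peak at a time $s_i\to1$.
Scaling back, $\K_i$ has a peak at time $s_it_i\to0$, which contradicts
\eqref{first}.
\end{proof}

Consequently $\dist_H(\Sigma_i/\sqrt{2n},\mathbb S^n)\to0$. This contradicts the
choice of $\Sigma_i$, and Theorem \ref{main} follows.\qed

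\begin{thebibliography}{CIMW}

\bibitem[AL]{AL} U. Abresch and J. Langer, \emph{The normalized curve shortening
flow and homothetic solutions}, J. Differential Geom. 23 (1986), 175--196.

\bibitem[AA]{AA} W. K. Allard and F. J. Almgren, \emph{The structure of stationary
one dimensional varifolds with positive density}, Invent. Math. 34 (1976), 83--97.

\bibitem[BW1]{BW1} J. Bernstein and L. Wang, \emph{A sharp lower bound for the
entropy of closed hypersurfaces up to dimension six}, Invent. Math. 206 (2016),
601--627.

\bibitem[BW2]{BW2} J. Bernstein and L. Wang, \emph{Hausdorff stability of the round
two-sphere under small perturbations of the entropy}, Math. Res. Lett. 25 (2018),
347--365.

\bibitem[BSW]{BSW} J. Bernstein and S. Wang, \emph{The level set flow of a
hypersurface in $\R^4$ of low entropy does not disconnect}, arXiv:1801.05083.

\bibitem[B]{B} K. Brakke, \emph{The motion of a surface by its mean curvature},
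Princeton University Press, 1978.

\bibitem[CIMW]{CIMW} T. H. Colding, T. Ilmanen, W. P. Minicozzi II and B. White,
\emph{The round sphere minimizes entropy among closed self-shrinkers},
J. Differential Geom. 95 (2013), 53--69.

\bibitem[CM]{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature
flow I; generic singularities}, Ann. of Math. 175 (2012), 755--833.

\bibitem[E]{E} I. Ekeland, \emph{On the variational principle}, J. Math. Anal.
Appl. 47 (1974), 324--353.

\bibitem[Ha]{Ha} R. S. Hamilton, \emph{The formation of singularities in the Ricci
flow}, Surveys in Differential Geometry II, International Press, 1995, 7--136.

\bibitem[HW]{HW} O. Hershkovits and B. White, \emph{Nonfattening of mean curvature
flow at singularities of mean convex type}, Comm. Pure Appl. Math. 73 (2020),
558--580.

\bibitem[H]{H} G. Huisken, \emph{Asymptotic behavior for singularities of the mean
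curvature flow}, J. Differential Geom. 31 (1990), 285--299.

\bibitem[I1]{I1} T. Ilmanen, \emph{Elliptic regularization and partial regularity
for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994), no. 520.

\bibitem[I2]{I2} T. Ilmanen, \emph{Singularities of mean curvature flow of
surfaces}, preprint, 1995.

\bibitem[SW]{SW} F. Schulze and B. White, \emph{A local regularity theorem for mean
curvature flow with triple edges}, J. Reine Angew. Math. 758 (2020), 281--305.

\bibitem[St]{St} A. Stone, \emph{A density function and the structure of
singularities of the mean curvature flow}, Calc. Var. Partial Differential
Equations 2 (1994), 443--480.

\bibitem[Wa]{Wa} S. Wang, \emph{Round spheres are Hausdorff stable under small
perturbation of entropy}, J. Reine Angew. Math. 758 (2020), 261--280;
arXiv:1704.08900.

\bibitem[W1]{W1} B. White, \emph{Stratification of minimal surfaces, mean curvature
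flows, and harmonic maps}, J. Reine Angew. Math. 488 (1997), 1--35.

\bibitem[W2]{W2} B. White, \emph{A local regularity theorem for mean curvature
flow}, Ann. of Math. 161 (2005), 1487--1519.

\bibitem[W3]{W3} B. White, \emph{Currents and flat chains associated to varifolds,
with an application to mean curvature flow}, Duke Math. J. 148 (2009), 41--62.

\bibitem[Z]{Z} J. J. Zhu, \emph{On the entropy of closed hypersurfaces and singular
self-shrinkers}, J. Differential Geom. 114 (2020), 551--593; arXiv:1607.07760.

\end{thebibliography}

\end{document}
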